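\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumitem}

\newcommand{\sH}{\mathfrak H}
\newcommand{\sN}{\mathfrak N}
\newcommand{\sD}{\mathfrak D}
\newcommand{\st}{\mathfrak t}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\dC}{\mathbb C}
\newcommand{\dR}{\mathbb R}
\newcommand{\cmr}{\dC\setminus\dR}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\IM}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Closures of $\gamma$-fields and form domain invariance]
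{Unitary boundary triples, closures of $\gamma$-fields\\
and form domain invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Symmetric operator, linear relation, unitary boundary triple,
$\gamma$-field, Weyl function, closable form.}
\subjclass[2020]{47B25, 47A06, 47A07, 47A56.}

\begin{abstract}
Let $\{\cH,\Gamma_0,\Gamma_1\}$ be a unitary boundary triple. By a theorem
of Derkach, Hassi and Malamud, $A_0=\ker\Gamma_0$ is essentially selfadjoint
exactly when the $\gamma$-field is closable, and exactly when the Weyl
function is form domain invariant. A short proof of this theorem is given.
The graph of $\gamma(\lambda)$ is the image of $\cH$ under the resolvent of
a selfadjoint relation, so that its orthogonal complement can be read off.
Together with the Riesz representation theorem this shows that, for every
unitary boundary triple and every nonreal $\lambda$, the closure of
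$\gamma(\lambda)$ has multivalued part $\ran(A_0-\bar\lambda)^\perp$ and
domain $\ran\overline{\Gamma}_0$. The theorem follows directly from these
two formulas.
\end{abstract}

\maketitle

\section{Basic notions and the main result}\label{sec1}

\subsection{Unitary boundary triples and Weyl functions}
Let $A$ be a closed symmetric operator or relation in a Hilbert space
$\sH$, and let $A^*\subset\sH^2$ be its adjoint relation. Operators are
identified with their graphs, elements of $\sH^2$ are written as
$\wh f=\{f,f'\}$, and inner products are linear in the first argument.

The description of extensions of $A$ by abstract boundary conditions goes
back to J.W.~Calkin \cite{Cal39}. Ordinary boundary triples are due to
A.N.~Kochubei \cite{Koc75} and V.M.~Bruk \cite{Bruk76}; for their Weyl
functions see \cite{DM91,BHS20}. In the following wider class the boundary
mappings need not be surjective, and a maximality condition is imposed
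instead.

\begin{definition}[\cite{DHMS06,DHM17}]\label{def:unit}
Let $\cH$ be a Hilbert space, let $A_*$ be a dense linear subspace of $A^*$,
and let $\Gamma_0,\Gamma_1:A_*\to\cH$ be linear operators. Then
$\Pi=\{\cH,\Gamma_0,\Gamma_1\}$ is a \emph{unitary boundary triple} for
$A^*$ if, for arbitrary $\wh g\in\sH^2$ and $k,k'\in\cH$, the condition
\begin{equation}\label{unit}
 (f',g)-(f,g')=(\Gamma_1\wh f,k)-(\Gamma_0\wh f,k')
 \quad\text{for all }\wh f\in A_*
\end{equation}
is equivalent to $\wh g\in A_*$, $\Gamma_0\wh g=k$, $\Gamma_1\wh g=k'$.
\end{definition}

This is the Kre\u{\i}n space identity $\Gamma^{[*]}=\Gamma^{-1}$ for
$\Gamma=\{\Gamma_0,\Gamma_1\}$, written out in components. One half of it is
Green's identity
\begin{equation}\label{Green}
 (f',g)-(f,g')=(\Gamma_1\wh f,\Gamma_0\wh g)-(\Gamma_0\wh f,\Gamma_1\wh g),
 \qquad \wh f,\wh g\in A_*.
\end{equation}
In particular, the relation $A_0:=\ker\Gamma_0$ is symmetric.

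For $\lambda\in\cmr$ let $\wh\sN_\lambda$ consist of the elements of $A_*$
of the form $\wh f_\lambda=\{f_\lambda,\lambda f_\lambda\}$. On
$\wh\sN_\lambda$ the identity \eqref{Green} gives
$\IM\lambda\,\|f_\lambda\|^2
=\IM(\Gamma_1\wh f_\lambda,\Gamma_0\wh f_\lambda)$, so $\Gamma_0$ is
injective there. Hence the \emph{$\gamma$-field} and the \emph{Weyl
function} of $\Pi$,
\[
 \gamma(\lambda)\Gamma_0\wh f_\lambda=f_\lambda,\qquad
 M(\lambda)\Gamma_0\wh f_\lambda=\Gamma_1\wh f_\lambda,\qquad
 \wh f_\lambda\in\wh\sN_\lambda,
\]
are well-defined operators with the common domain
$\Gamma_0(\wh\sN_\lambda)$. On this domain one considers the form
\begin{equation}\label{form}
 \st_{M(\lambda)}[h,k]
 :=\frac{(M(\lambda)h,k)-(h,M(\lambda)k)}{\lambda-\bar\lambda}
 =(\gamma(\lambda)h,\gamma(\lambda)k),
\end{equation}
where the second equality is again \eqref{Green}.

An operator function $M$ on $\cmr$ belongs to the \emph{Nevanlinna class}
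$\cR(\cH)$ if $M(\lambda)$ is maximal dissipative in $\dC_+$ and maximal
accumulative in $\dC_-$, if $M(\lambda)^*=M(\bar\lambda)$, and if
$(M(\lambda)+\mu)^{-1}$ is holomorphic in $\lambda\in\dC_\pm$ for
$\mu\in\dC_\pm$. It belongs to the \emph{strict} subclass $\cR^s(\cH)$ if,
moreover, $\IM(M(i)h,h)=0$ only for $h=0$.

\subsection{$ES$-generalized triples and their characterization}

\begin{definition}[\cite{DHM17}]
A unitary boundary triple is \emph{$ES$-generalized} if $A_0$ is essentially
selfadjoint. A function $M\in\cR(\cH)$ is \emph{form domain invariant} in a
half-plane if the forms $\st_{M(\lambda)}$ are closable for all $\lambda$ in
that half-plane and their closures $\overline{\st}_{M(\lambda)}$ have a
common domain.
\end{definition}

The next result is due to V.~Derkach, S.~Hassi and M.~Malamud. It combines
\cite[Theorem~1.13]{DHM17} with the more detailed
\cite[Theorem~5.26]{DHM17}; see also \cite{DHM20}. Closures of operators are
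taken in the sense of linear relations, and $\overline{\Gamma}_0$ is the
closure of $\Gamma_0$ in $\sH^2\times\cH$.

\begin{theorem}[\cite{DHM17}]\label{main}
For a unitary boundary triple $\Pi$ the following conditions are equivalent,
each of {\rm(ii)--(vi)} being required for both signs:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\Pi$ is $ES$-generalized;
\item $\gamma(\pm i)$ is closable;
\item for all $\lambda\in\dC_\pm$, $\gamma(\lambda)$ is closable and
 $\dom\overline{\gamma(\lambda)}=\dom\overline{\gamma(\pm i)}$;
\item $\st_{M(\pm i)}$ is closable;
\item for all $\lambda\in\dC_\pm$, $\st_{M(\lambda)}$ is closable and
 $\dom\overline{\st}_{M(\lambda)}=\dom\overline{\st}_{M(\pm i)}$;
\item $M\in\cR^s(\cH)$ and $M$ is form domain invariant in $\dC_\pm$.
\end{enumerate}
For one fixed sign, {\rm(ii)--(vi)} are equivalent to each other and to
\begin{enumerate}
\item[$\rm(i_\pm)$] $\ran(A_0-\bar\lambda)$ is dense in $\sH$ for one
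 (equivalently, for every) $\lambda\in\dC_\pm$,
\end{enumerate}
and $\pm i$ may be replaced by any point of $\dC_\pm$. Under these
conditions
\begin{equation}\label{domains}
 \dom\overline{\st}_{M(\lambda)}=\dom\overline{\gamma(\lambda)}
 =\ran\overline{\Gamma}_0,\qquad\lambda\in\dC_\pm,
\end{equation}
and this subspace is dense in $\cH$.
\end{theorem}

Two points of notation should be noted. In \cite[Theorem~1.13]{DHM17} the
domains in (iii) are printed without closure bars. The bars appear in
Theorem~5.26 of that paper and cannot be omitted; see Example~\ref{example}
below. The complex conjugation in $\rm(i_\pm)$ is placed as in
\cite[Lemma~5.23]{DHM17}.

\subsection{Earlier work and the present proof}
The proof in \cite{DHM17} rests on the connection between unitary boundary
triples and unitary colligations from \cite{BHS09}. First $\gamma(\lambda)$
is expressed through the blocks and the characteristic function of the
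colligation. These expressions are then used to compute its closure and its
adjoint \cite[Propositions~5.1--5.3, 5.5, 5.6]{DHM17}. Finally, for
essentially selfadjoint $A_0$, domain invariance is deduced from a von
Neumann type decomposition of $\dom\overline{\Gamma}_0$ and the resolvent of
$\overline{A_0}$ \cite[Lemma~5.24]{DHM17}.

Here these steps are replaced by the computation of one orthogonal
complement and one application of the Riesz theorem
(Proposition~\ref{key}). It turns out that the equality
$\dom\overline{\gamma(\lambda)}=\ran\overline{\Gamma}_0$ holds for
\emph{every} unitary boundary triple. Thus essential selfadjointness of
$A_0$ is responsible only for the single-valuedness of the closure.

Several ingredients have earlier sources. The main transform \eqref{Atilde}
and Lemma~\ref{Nev} are due to Derkach, Hassi, Malamud and de~Snoo
\cite[Proposition~2.10, Theorem~3.9, Proposition~4.5]{DHMS06}; both are
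verified below. Formula \eqref{weak} is the dual form of the expression for
$\gamma(\lambda)^*$ in \cite[Proposition~5.6]{DHM17}, one inclusion of which
is in \cite[Lemma~7.38]{DHMS12}. It is an abstract version of the definition
of solutions by transposition of J.-L.~Lions and E.~Magenes \cite{LM72};
cf.\ \cite[Section~5.2]{AGW14}. A related duality argument is applied to
Weyl families in \cite{Jur18}, and an approach to form domain invariance via
Harnack's inequality is developed in \cite{DHM15}. What is offered here is
the direct derivation of \eqref{weak} from the main transform, and its use
to obtain the domain of the closure with no assumption on $A_0$.

\subsection{Plan of the paper}
Section~\ref{sec2} lists the textbook facts that are needed and recalls the
main transform. Section~\ref{sec3} contains the description of
$\overline{\gamma(\lambda)}$, the proof of Theorem~\ref{main}, and an
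example.

\section{Preliminaries}\label{sec2}

\subsection{Relations and forms}
For a linear relation $T$ put $\mul T=\{f:\{0,f\}\in T\}$. An operator $T$
is closable precisely when $\mul\overline T=\{0\}$. Apart from elementary
Hilbert space theory, only the following facts are used; see
\cite[Chapter~1]{BHS20} for (F1)--(F3) and \cite[Section~VI.1]{Kato} for
(F4).
\begin{enumerate}[label={\rm(F\arabic*)}]
\item If $T$ is a selfadjoint relation, then $(T-\lambda)^{-1}$,
 $\lambda\in\cmr$, is a bounded everywhere defined operator. It is
 holomorphic in $\lambda$, and its adjoint is $(T-\bar\lambda)^{-1}$.
\item If $T$ is a symmetric relation, then in each of $\dC_+$ and $\dC_-$
 the range of $T-\lambda$ is dense either for all $\lambda$ or for none. It
 is dense in both half-planes if and only if $T$ is essentially selfadjoint.
\item If $T$ is a dissipative operator and $T+\mu$ is surjective for one
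 $\mu\in\dC_+$, then $T$ is maximal dissipative and $T+\mu$ is bijective for
 all $\mu\in\dC_+$. The same holds for accumulative operators and $\dC_-$.
\item For an operator $T$, the form $(Th,Tk)$ on $\dom T$ is closable if and
 only if $T$ is closable. Its closure then has the domain
 $\dom\overline T$.
\end{enumerate}

\subsection{The main transform}
From now on $\Pi$ is a unitary boundary triple, and $\sH$ and $\cH$ are
regarded as subspaces of $\sH\oplus\cH$. The \emph{main transform} of $\Pi$
is the relation
\begin{equation}\label{Atilde}
 \wt A=\left\{\left\{\binom{f}{\Gamma_0\wh f},
 \binom{f'}{-\Gamma_1\wh f}\right\}:\ \wh f\in A_*\right\}
\end{equation}
in $\sH\oplus\cH$. Condition \eqref{unit} says exactly that
$\bigl\{\binom gk,\binom{g'}{-k'}\bigr\}\in\wt A^*$. Hence
Definition~\ref{def:unit} gives $\wt A^*=\wt A$, and (F1) applies to
$R(\lambda):=(\wt A-\lambda)^{-1}$. By \eqref{Atilde} the graph of this
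operator consists of the pairs
\begin{equation}\label{R}
 R(\lambda):\ \binom{f'-\lambda f}{-\Gamma_1\wh f-\lambda\Gamma_0\wh f}
 \longmapsto\binom{f}{\Gamma_0\wh f},\qquad \wh f\in A_*.
\end{equation}

The following known lemma is needed only for item (vi) of
Theorem~\ref{main} and for the density assertion.

\begin{lemma}[\cite{DHMS06}]\label{Nev}
The Weyl function of $\Pi$ belongs to $\cR^s(\cH)$, and $\dom M(\lambda)$ is
dense in $\cH$ for every $\lambda\in\cmr$.
\end{lemma}

\begin{proof}
Let $P_\cH$ be the orthogonal projection onto $\cH$. Taking $f'=\lambda f$
in \eqref{R} one sees that
\[
 (M(\lambda)+\lambda)^{-1}=-P_\cH R(\lambda)|_{\cH}=:B(\lambda).
\]
By (F1), $B(\lambda)$ is bounded, holomorphic, and
$B(\lambda)^*=B(\bar\lambda)$. Thus $M(\lambda)^*=M(\bar\lambda)$, and since
this adjoint is an operator, $\dom M(\lambda)$ is dense. By \eqref{form} and
(F3), $M(\lambda)$ is maximal dissipative in $\dC_+$ and maximal
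accumulative in $\dC_-$. For $\lambda,\mu$ in the same half-plane, (F3) also
shows that the bounded operator
$I+(\mu-\lambda)B(\lambda)=(M(\lambda)+\mu)B(\lambda)$ is bijective.
Therefore
\[
 (M(\lambda)+\mu)^{-1}=B(\lambda)\bigl[I+(\mu-\lambda)B(\lambda)\bigr]^{-1}
\]
is holomorphic in $\lambda$. Finally, if $\IM(M(i)h,h)=0$, then
$\gamma(i)h=0$ by \eqref{form}, whence $h=\Gamma_0\{0,0\}=0$.
\end{proof}

\section{Closures of $\gamma$-fields and $ES$-generalized triples}
\label{sec3}

\subsection{The closure of the $\gamma$-field}

\begin{proposition}\label{key}
Let $\Pi$ be a unitary boundary triple and let $\lambda\in\cmr$. A pair
$\{h,f\}\in\cH\times\sH$ belongs to $\overline{\gamma(\lambda)}$ if and only
if
\begin{equation}\label{weak}
 (u'-\bar\lambda u,f)=(\Gamma_1\wh u,h)\quad\text{for all }\wh u\in A_0.
\end{equation}
Moreover,
\begin{equation}\label{muldom}
 \mul\overline{\gamma(\lambda)}=\ran(A_0-\bar\lambda)^\perp,\qquad
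 \dom\overline{\gamma(\lambda)}=\ran\overline{\Gamma}_0.
\end{equation}
\end{proposition}

\begin{proof}
Write the graph of $\gamma(\lambda)$ as
$\cG=\bigl\{\binom{\gamma(\lambda)h}{h}:h\in\dom\gamma(\lambda)\bigr\}
\subset\sH\oplus\cH$. The argument of $R(\lambda)$ in \eqref{R} lies in
$\cH$ precisely when $\wh f\in\wh\sN_\lambda$, so $\cG=R(\lambda)\cH$. The
value in \eqref{R} lies in $\sH$ precisely when $\wh f\in A_0$. Since
$R(\lambda)^*=R(\bar\lambda)$, it follows that
\[
 \cG^\perp=\{\,y\in\sH\oplus\cH:\ R(\bar\lambda)y\in\sH\,\}
 =\left\{\binom{u'-\bar\lambda u}{-\Gamma_1\wh u}:\ \wh u\in A_0\right\}.
\]
Now \eqref{weak} is the equality $\overline{\cG}=\cG^{\perp\perp}$, and the
choice $h=0$ gives the first formula in \eqref{muldom}.

Let $\sD$ be the set of those $h\in\cH$ for which the functional
$\wh u\mapsto(\Gamma_1\wh u,h)$ is bounded on $A_0$ in the norm of $\sH^2$.
The second formula follows from the inclusions
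\[
 \dom\overline{\gamma(\lambda)}\subset\ran\overline{\Gamma}_0\subset\sD
 \subset\dom\overline{\gamma(\lambda)}.
\]
The first of them holds because $\{h,f\}\in\overline{\gamma(\lambda)}$
implies $\{\{f,\lambda f\},h\}\in\overline{\Gamma}_0$. For the second, note
that by \eqref{Green}
\[
 (\Gamma_1\wh u,h)=(u',f)-(u,f'),\qquad\wh u\in A_0,
\]
for all $\{\wh f,h\}\in\Gamma_0$, and hence, by continuity, for all
$\{\wh f,h\}\in\overline{\Gamma}_0$. For the third, symmetry of $A_0$ gives
$|\IM\lambda|\,\|u\|\le\|u'-\bar\lambda u\|$, and consequently
\[
 \|u\|+\|u'\|\le\Bigl(1+\frac{1+|\lambda|}{|\IM\lambda|}\Bigr)
 \|u'-\bar\lambda u\|,\qquad\wh u\in A_0.
\]
Thus for $h\in\sD$ the rule $u'-\bar\lambda u\mapsto(\Gamma_1\wh u,h)$
defines a bounded linear functional on $\ran(A_0-\bar\lambda)$. The Riesz
theorem provides $f\in\sH$ satisfying \eqref{weak}, so that
$h\in\dom\overline{\gamma(\lambda)}$.
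\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Fix a sign. By the first formula in \eqref{muldom} and (F2), condition
$\rm(i_\pm)$ is equivalent to the closability of $\gamma(\lambda)$ at any
one point of $\dC_\pm$, and also to its closability at all points of
$\dC_\pm$. By the second formula, the domain of the closure is always
$\ran\overline{\Gamma}_0$. Hence
$\rm(i_\pm)\Leftrightarrow(ii)\Leftrightarrow(iii)$.

From \eqref{form} and (F4) one obtains $\rm(ii)\Leftrightarrow(iv)$,
$\rm(iii)\Leftrightarrow(v)$, and \eqref{domains}. Lemma~\ref{Nev} gives
$\rm(v)\Leftrightarrow(vi)$ and the density of the subspace in
\eqref{domains}. The choice of the point $\pm i\in\dC_\pm$ has played no
role. Finally, by (F2), condition (i) holds if and only if both $\rm(i_+)$
and $\rm(i_-)$ hold. \qed

\subsection{An example}
The following variant of \cite[Example~5.36]{DHM17} is not used in the
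proof. It shows that the closures in item (iii) of Theorem~\ref{main} are
necessary.

\begin{example}\label{example}
Let $\sH=\cH$ be infinite-dimensional, and let $G=G^*$ be a bounded
injective operator with $\ran G\ne\sH$. Choose $e\notin\ran G$ and put
$P=(\,\cdot\,,e)e$. With $A=\{\{0,0\}\}$ and $A_*=\ran G\times\sH$ define
\[
 \Gamma_0\wh f=G(Pf-f'),\qquad\Gamma_1\wh f=G^{-1}f.
\]
Substituting $f=Gx$ in \eqref{unit} and varying $f'$ and $x$ separately, one
finds that \eqref{unit} is equivalent to $g=Gk'$ and $k=G(Pg-g')$. Thus the
triple is unitary. It is $ES$-generalized, since $A_0=P|_{\ran G}$, and
\[
 \dom\gamma(\lambda)=G(P-\lambda)\ran G,\qquad\lambda\in\cmr.
\]
Suppose that $(P-\lambda)x=(P-\mu)y$ with $x,y\in\ran G$ and
$\lambda\ne\mu$. Then $(x-y,e)e=\lambda x-\mu y\in\ran G$, so both sides
vanish, and this forces $(x,e)=0$. As $\ran G$ is dense, it contains vectors
$x$ with $(x,e)\ne0$. Therefore $\dom\gamma(\lambda)\ne\dom\gamma(\mu)$ for
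any two distinct nonreal points, whereas
$\dom\overline{\gamma(\lambda)}=\ran\overline{\Gamma}_0=\ran G$ for all
$\lambda\in\cmr$.
\end{example}

\end{document}
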